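\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\LD{\mathcal{LD}}
\def\P{\mathcal{P}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\def\phi{\varphi}

\title{Bott--Taubes--Vassiliev cohomology classes by counting configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Configuration space integrals turn graph cocycles into real cohomology classes of spaces of long links in $\R^d$, $d>3$. Koytcheff showed, by gluing compactified configuration spaces, that explicit multiples of these classes are integral. We give a short proof with no gluing. The value of such a multiple on a cycle is a signed count of graphs whose edges are parallel to prescribed generic lines. We obtain Koytcheff's multiples for odd $d$ and divisors of them for even $d$. The same count shows that the classes of trivalent cocycles are nontrivial.
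\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the integral cohomology of the space $\L^d_m$ of long links with $m$ strands in $\R^d$. The model for what we do is the linking number. It is given by an integral, and it is an integer because it also counts the chords pointing in a fixed direction. We apply this reasoning to cohomology classes of any degree, for $d>3$.

Bott and Taubes \cite{BT} generalized the linking integral to integrals over configuration spaces. Following Kontsevich \cite{Kon}, Cattaneo, Cotta-Ramusino, and Longoni \cite{CCRL} used these to associate a closed form $I(\gamma)$ on a space of knots to every cocycle $\gamma$ in a complex $\LD$ of graphs. Koytcheff, Munson, and Voli\'c \cite{KMV} treated long links. The classes $[I(\gamma)]$ are called \emph{configuration space integral classes}. Koytcheff \cite[Theorem 6.1]{Koy} proved that multiples of them are pushforwards of integral classes. We reprove his theorem in the following form.

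\begin{theorem}\label{Main}
Let $d>3$. Let $\gamma\in\LD$ be an integer-valued cocycle of defect $k$ and order $n$ whose diagrams have at most $N\geq1$ edges. Put $p=n(d-3)+k$ and
\[
r=\begin{cases} N!\,2^{N} & \text{if $d=4$ and $N\geq 2$,}\\ N!\,2^{N-1} & \text{otherwise.}\end{cases}
\]
\begin{enumerate}
\item[(a)] There are a bundle $F_\gamma\to X_\gamma\to\L^d_m$, with $F_\gamma$ a compact oriented manifold with corners of dimension $N(d-1)-p$, and a class $\xi_\gamma$ whose image under the pushforward
\[
\pi^!\colon H^{N(d-1)}(X_\gamma,\partial X_\gamma;\Z)\longrightarrow H^{p}(\L^d_m;\Z)
\]
is an integral lift of $r[I(\gamma)]$. As $\gamma$ varies, these classes span an integer lattice in the real vector space of configuration space integral classes.
\item[(b)] In defect zero, the lifts can be chosen to give an injection of the cohomology of $\LD$ into $H^*(\L^d_m;\Z)$.
\end{enumerate}
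\end{theorem}

The factors in \cite{Koy} are $N!\,2^{N-1}$ for odd $d$ and $N!\,2^{2N-2}$ for even $d$. Each is a multiple of $r$, so they are obtained by rescaling $\xi_\gamma$.

The proof in \cite{Koy}, the only one we know of in this generality, builds a compactification adapted to each graph and then glues, folds, and collapses its faces compatibly with all their corners. It constructs a fundamental class for the result, maps it to a quotient of a product of spheres, and compares a spectral sequence with integration on these singular spaces. We use none of these steps. Our bundle is a disjoint union of Bott--Taubes bundles times spheres, so it differs from Koytcheff's, and we do not construct his glued space. The pushforward from an unglued bundle is onto, as noted in \cite[Remark 6.3]{Koy}. What has to be proved is therefore that $rI(\gamma)$ has integer periods.

To prove this, we fix $N$ generic lines and count the configurations in which the edges are parallel to distinct lines. The integral is the average of the count. When the lines move along a generic path, the configurations meet only the open faces of codimension one, so corners play no role. The changes at those faces cancel. Hence the count is constant, and its average is an integer. This gives the factor $N!\,2^N$, and a second count removes a factor of $2$. Apart from transversality and basic algebraic topology, we quote only the standard description of compactified configuration spaces.

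The counting method comes from the case of invariants in dimension three. It is due to D.~Thurston \cite{Thu} and Poirier \cite{Poi}; see also Lescop \cite[Section 11.1]{Les}. The closest result is \cite[Proposition 1.11]{Poi}, from which we take our weights. The involution in Lemma \ref{Faces} is Kontsevich's \cite{Kon}. The dimension counts there and the cycles in Proposition \ref{Nontrivial} follow \cite{CCRL}, and the coplanarity of a collapsed tripod is used for $d=3$ in \cite[Section 6.2]{Koy}. The gluing approach was developed by Kuperberg and Thurston \cite{KT}, and Chen \cite{Chen} has simplified it for Kontsevich's characteristic classes. We know of no earlier source for the second count. In \cite[Lemma 5.3]{Koy} the factor of $2$ is saved by adjusting signs on an auxiliary sphere. Diagrams with exactly $N$ edges carry no such sphere, so we argue differently.

\subsection{Organization of the paper}
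Section \ref{Basics} recalls links, diagrams, configuration spaces, and the graph complex. In Section \ref{Counting} we express the periods of $I(\gamma)$ by a count, and in Section \ref{Parity} we show that the count is even. In Section \ref{Results} we treat defect zero and prove Theorem \ref{Main}.

\section{Definitions, conventions, and background}\label{Basics}

The objects in this section are those of \cite{CCRL,KMV,Koy}. We assume $d>3$ throughout.

\subsection{Spaces of links}
The space $\L=\L^d_m$ consists of the smooth embeddings $\coprod_m\R\to\R^d$ with prescribed affine behavior outside $\coprod_m[-1,1]$. The $2m$ ends have distinct directions. Since $\L$ is open in an affine Fr\'echet space, smooth singular chains compute its homology. All chains below are smooth and have integer coefficients.

\subsection{Diagrams}
A \emph{diagram} $\Gamma$ is a finite graph with $q$ \emph{segment vertices}, placed in a given order along the $m$ strands, and $t$ \emph{free vertices}. Each segment vertex meets at least one edge. Each free vertex has valence at least three, carries no loop, and is joined by a path to a segment vertex. A \emph{chord} is an edge between two distinct segment vertices. An \emph{arc} is the part of a strand between consecutive segment vertices; it is not an edge. Isomorphisms preserve each strand and the order along it.

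With $E=E(\Gamma)$ the set of edges, the \emph{order} of $\Gamma$ is $n=|E|-t$ and its \emph{defect} is $k=2|E|-q-3t\geq0$. Then
\begin{equation}\label{Dim}
q+t=2n-k,\qquad |E|\leq 3n,\qquad (d-1)|E|-(q+dt)=n(d-3)+k=p.
\end{equation}

\subsection{Compactified configuration spaces}\label{Compact}
Given a link, place the vertices $v$ of $\Gamma$ at distinct points $x_v\in\R^d$, with the segment vertices in order on their strands. These configurations form an open subset of $\R^q\times(\R^d)^t$. We quote the following facts about its Axelrod--Singer compactification $F[\Gamma]$; see \cite{AS}, \cite[Appendix]{BT}, and \cite[Section 4]{KMV}.

The spaces $F[\Gamma]$ are compact manifolds with corners. They form a bundle $X[\Gamma]\to\L$ whose pullback over a smooth simplex is again a compact manifold with corners. The open codimension-one faces of $F[\Gamma]$ are of two kinds. Each involves a set $A$ of vertices, say $q_A$ segment vertices and $t_A$ free ones.
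\begin{itemize}
\item \emph{Collision faces.} Here $|A|\geq2$, and the segment vertices in $A$ are consecutive on one strand. A point of the face is a configuration with $A$ merged into one vertex, together with a \emph{screen}. This is an injection $A\to\R^d$, modulo translations and positive dilations, with the segment vertices in order on a line directed by the unit tangent $\tau$ to the link. The pairs $(\tau,\text{screen})$ form a manifold of dimension $d+q_A+dt_A-3$. If $q_A=0$, there is no $\tau$, and the screens have the smaller dimension $dt_A-d-1$.
\item \emph{Faces at infinity.} Here $A\neq\varnothing$ escapes. A point of the face is a configuration of the other vertices, together with a screen. This is an injection $A\to\R^d\setminus0$, modulo positive dilations, with the segment vertices on the rays from $0$ in the directions of the ends. These screens form a manifold of dimension $q_A+dt_A-1$.
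\end{itemize}

The unit tangent at a segment vertex extends smoothly to $X[\Gamma]$. So does the \emph{shape} of a set $B$ of at least two vertices, meaning the nonconstant map $x|_B$ modulo translations and positive dilations. Indeed, in the standard corner coordinates each $x_v-x_u$ is a Laurent monomial in the boundary-defining functions times a smooth nonzero vector, and one of the monomials with $u,v\in B$ divides all the others. On a collision face, the shape is read from the screen if $B\subset A$, and from the merged configuration otherwise. On a face at infinity with $A\cap B\neq\varnothing$, it is read from the screen, with the vertices outside $A$ placed at $0$.

\subsection{The graph complex and its integrals}\label{Complex}
For an edge $e$ directed from $e_-$ to $e_+$, let $\phi_e$ be the direction of $x_{e_+}-x_{e_-}$. For a loop, let $\phi_e$ be the unit tangent. We regard $\phi_e$ as taking values in a copy $S_e$ of $S^{d-1}$, on which reversing $e$ acts antipodally. Together these give the \emph{Gauss map}
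\[
\Phi\colon X[\Gamma]\longrightarrow S_\Gamma:=\prod_{e\in E}S_e .
\]
An \emph{orientation} of $\Gamma$ is a pair of orientations of $F[\Gamma]$ and $S_\Gamma$, up to reversing both. For odd $d$ it is specified by ordering the vertices and directing the edges, and for even $d$ by ordering the segment vertices and the edges.

The group $\LD$ is generated by isomorphism classes of oriented diagrams. Reversing the orientation changes the sign, and diagrams with a multiple edge (including two loops at one vertex) or an orientation-reversing automorphism are set to zero. Thus $\LD$ is free, with finite rank in each order.

Let $e$ be an arc, or an edge other than a chord or a loop. The collision of its endpoints is a \emph{principal face}. It is the interior of $F[\Gamma/e]$ for an arc, and of $F[\Gamma/e]\times S_e$ for an edge. Orient $\Gamma/e$ using the boundary orientation of this face and the identification $S_\Gamma=S_{\Gamma/e}$, respectively $S_\Gamma=S_{\Gamma/e}\times S_e$. The coboundary is
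\[
\delta\Gamma=\sum_e\Gamma/e .
\]
This rule is the origin of the explicit signs in \cite{CCRL,KMV,Koy}. Other conventions for ordering the factors change the generators and their integrals by matching signs.

For a $p$-chain $z=\sum a_\sigma\sigma$ in $\L$, let $M[\Gamma]$ be the union of the pullbacks $\sigma^*X[\Gamma]$, oriented with the base first. Points of $\sigma^*X[\Gamma]$ are always counted with multiplicity $a_\sigma$. By \eqref{Dim}, $\dim M[\Gamma]=\dim S_\Gamma$. Fix an antipodally symmetric unit volume form $\omega$ on $S^{d-1}$, and let $\omega_\Gamma$ be the product volume form on $S_\Gamma$. The $p$-form $I(\Gamma)$ is the fiber integral of $\Phi^*\omega_\Gamma$, so that
\[
\langle I(\Gamma),z\rangle=\int_{M[\Gamma]}\Phi^*\omega_\Gamma .
\]

\section{Counting configurations}\label{Counting}

Fix a cocycle $\gamma=\sum c_\Gamma\Gamma$ as in Theorem \ref{Main}, written with distinct nonzero diagrams, and a $p$-cycle $z$. We define the count in Section \ref{Lines}, and we study how it can change in Sections \ref{Nonprincipal} and \ref{Principal}.

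\subsection{Generic lines}\label{Lines}
Let $\P=(\R\mathrm{P}^{d-1})^N$ be the space of $N$-tuples $\ell=(\ell_1,\dots,\ell_N)$ of lines. Let $W$ be a manifold with smooth maps $\phi_e\colon W\to S^{d-1}$, indexed by a finite set $E'$. A \emph{solution} at $\ell$ is a point $x\in W$ together with an injective \emph{labeling} $\lambda\colon E'\to\{1,\dots,N\}$ such that
\[
\phi_e(x)\in\ell_{\lambda(e)}\quad\text{for all }e\in E'.
\]
Different edges use different lines. So for each $\lambda$, the pairs $(x,\ell)$ satisfying these conditions form a submanifold of $W\times\P$ of codimension $(d-1)|E'|$.

Call a point or a path in $\P$ \emph{generic} if it is transverse to the projections of these submanifolds to $\P$, for every $W$ in a fixed finite list. Our list consists of the open strata of the $M[\Gamma]$ and the auxiliary manifolds mentioned in Section \ref{Nonprincipal}. By Sard's theorem and parametric transversality, almost every point is generic, and any two generic points are joined by a generic path. Along such a path the solutions on $W$ form a manifold of dimension $\dim W+1-(d-1)|E'|$. In particular,
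\begin{equation}\label{Thin}
\text{there are no solutions on $W$ if}\quad (d-1)|E'|-\dim W\geq2 .
\end{equation}

\begin{definition}
At a generic $\ell$ there are finitely many solutions on $M[\Gamma]$, all in the interior. Give each the sign of the Jacobian of $\Phi$, and let $\#_\ell(\Gamma)$ be their signed number. Put
\[
w(j)=(N-j)!\,2^{N-j},\qquad T_\ell=\sum_\Gamma c_\Gamma\, w(|E(\Gamma)|)\,\#_\ell(\Gamma)\ \in\Z .
\]
\end{definition}

\begin{proposition}\label{Count}
For every generic $\ell$, we have $T_\ell=N!\,2^N\langle I(\gamma),z\rangle$.
\end{proposition}

To prove this, take a generic path $\ell(\theta)$, $0\leq\theta\leq1$, with generic endpoints. The solutions on $M[\Gamma]$ along it form a compact $1$-manifold that misses all corners of codimension at least two. Its boundary consists of the solutions at $\theta=0,1$ and finitely many solutions on open codimension-one faces, which we call \emph{ends}.

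Near an end $(\theta_0,x,\lambda)$, lift the lines $\ell_{\lambda(e)}(\theta)$ to a path in $S_\Gamma$ passing through $\Phi(x)$ at time $\theta_0$. The \emph{sign} of the end is the intersection sign of this path with $\Phi|_{\partial M[\Gamma]}$. By the usual oriented cobordism argument, $\#_{\ell(0)}(\Gamma)-\#_{\ell(1)}(\Gamma)$ is the signed number of ends. The ends over the boundaries of the simplices cancel because $z$ is a cycle. It remains to consider the faces of the fiber.

\subsection{Hidden faces and faces at infinity}\label{Nonprincipal}
Two instances of \eqref{Thin} will be useful. Pairs of parallel unit vectors form a manifold of dimension $d-1$. Triples of coplanar unit vectors are parametrized by a manifold of dimension $2d-1$, by choosing the plane first. Since $d\geq4$, \eqref{Thin} applies to both. So along a generic path, no two of the lines coincide and no three are coplanar.

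\begin{lemma}\label{Faces}
On each non-principal face of the fiber, the ends occur in pairs of opposite signs.
\end{lemma}

\begin{proof}
First consider a collision face. Let $E_A$ be the set of edges with both endpoints in $A$. The \emph{inner valence} of a vertex of $A$ is the number of edges joining it to other vertices of $A$. We take the following cases in order.

\emph{Case 1: $|A|=2$, or $A$ has a free vertex of inner valence at most $1$ or a segment vertex of inner valence $0$.}
If $|A|=2$, the two vertices are joined by no edge or arc, so the screen ranges over $S^{d-1}$ without affecting $\Phi$. If $|A|\geq3$, move the given vertex in the screen: freely, along its one inner edge, or along the tangent line, as appropriate. This preserves $\Phi$. It changes the screen, because at least two other vertices stay fixed. Since ends are isolated, this face has none.

\emph{Case 2: $A$ has a free vertex of inner valence $2$.}
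Choose one such vertex $y$, and direct its inner edges as $u\to y\to v$. Consider the involution
\[
x_y\longmapsto x_u+x_v-x_y
\]
of the screen. It is defined away from finitely many submanifolds of positive codimension, where the new point would hit another vertex. These contain no ends, by \eqref{Thin}. The involution exchanges the directions of the two edges and preserves all other directions. So if we also exchange the labels of the two edges, we get a free involution on the ends. It multiplies the orientation of the face by $(-1)^d$, while exchanging two factors of $S_\Gamma$ has degree $(-1)^{d-1}$. Hence it reverses signs.

\emph{Case 3: all other collision faces.}
Now $|A|\geq3$ and $2|E_A|\geq q_A+3t_A$. The directions of the edges in $E_A$ are determined by $\tau$ and the screen, and
\begin{equation}\label{Hidden}
(d-1)|E_A|-(d+q_A+dt_A-3)\ \geq\ \tfrac12(d-3)(|A|-2).
\end{equation}
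If $|A|\geq5$, the integer on the left is at least $2$, so there are no ends by \eqref{Thin}.

Suppose $|A|\leq4$. If $A$ has no free vertex, then it contains two chords, both parallel to $\tau$. If it has a free vertex, then $|A|=4$ and this vertex is joined to the other three. Either those three are segment vertices, hence collinear, or one of them is free and $E_A$ contains a triangle. Either way, three edges are coplanar. So again there are no ends.

\emph{Case 4: faces at infinity.}
Let $E'$ be the set of edges meeting $A$, so that $2|E'|\geq q_A+3t_A$. Their directions are determined by the screen, and
\[
(d-1)|E'|-(q_A+dt_A-1)\ \geq\ \tfrac12(d-3)|A|+1>1 .
\]
There are no ends, by \eqref{Thin}.
\end{proof}

\subsection{Principal faces}\label{Principal}

\begin{proof}[Proof of Proposition \ref{Count}]
Let $\Gamma'$ be one of the contractions $\Gamma/e$. Then $M[\Gamma']$ has dimension $\dim S_{\Gamma'}-1$. Let $\#'(\Gamma')$ be the number of solutions in its interior along the path, counted with intersection signs as above. This number changes sign with the orientation of $\Gamma'$, so it vanishes if $\Gamma'$ has an orientation-reversing automorphism. It also vanishes if $\Gamma'$ has a multiple edge, since the lines are distinct.

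If $e$ is an arc, the ends on its face are exactly the solutions for $\Gamma/e$. If $e$ is an edge, an end consists of a solution for $\Gamma/e$, one of the $N-|E|+1$ unused labels, and one of the two points of $S_e$ on the corresponding line. On this face $\Phi$ is the Gauss map of $\Gamma/e$ times the identity of $S_e$. So in both cases the sign of the end is $(-1)^p$ times the sign of the solution, by our orientation of $\Gamma/e$. The factor $(-1)^p$ comes from putting the base first.

The weights satisfy $2(N-j+1)\,w(j)=w(j-1)$. Together with Lemma \ref{Faces}, this gives
\[
T_{\ell(0)}-T_{\ell(1)}=(-1)^p\sum_\Gamma c_\Gamma\sum_e w(|E(\Gamma/e)|)\,\#'(\Gamma/e).
\]
The right-hand side is a linear function of $\delta\gamma$, so it is zero. Thus $T_\ell$ has the same value $T$ at all generic $\ell$.

Now average over $\ell$, using on each factor of $\P$ the probability measure induced by $\omega$. By the change of variables formula, the signed number of preimages of a point of $S_\Gamma$ has average $\int_{M[\Gamma]}\Phi^*\omega_\Gamma$. There are $N!/(N-|E|)!$ labelings, and each gives $2^{|E|}$ points of $S_\Gamma$. Since $\omega$ is antipodally symmetric, each of these points is distributed according to $\omega_\Gamma$. Hence $w(|E|)\,\#_\ell(\Gamma)$ has average $N!\,2^N\langle I(\Gamma),z\rangle$. Summing over $\Gamma$ completes the proof.
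\end{proof}

The proposition reproves that $I(\gamma)$ is closed: its integral over the boundary of a simplex lies in a discrete group and tends continuously to zero as the simplex shrinks. It also shows that $[I(\gamma)]$ is independent of $\omega$, even for $d=4$.

\section{The count modulo 2}\label{Parity}

\begin{proposition}\label{Even}
If $d\geq5$ or $N=1$, then the integer $T$ is even.
\end{proposition}

Since $w(j)$ is even for $j<N$, only the diagrams with exactly $N$ edges matter, and we may ignore signs. We will add a vertical coordinate to each edge direction so that the edges are never all horizontal. We then move the conditions into the horizontal hyperplane, where they cannot all be met.

\subsection{Heights of edges}
Partition the edges of a diagram into \emph{pieces}, by the equivalence relation generated by sharing a free vertex. Each piece is connected and has a segment vertex. Let $C$ be a piece other than a loop. Let $s$ be its first segment vertex, ordering first by strand and then along the strand. Define the \emph{height} of $e\in C$ by
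\[
h_e=\frac{|x_{e_+}-x_s|^2-|x_{e_-}-x_s|^2}{\sum_{f\in C}|x_{f_+}-x_{f_-}|^2}.
\]
This depends only on the shape of the vertex set of $C$, so it is smooth on $X[\Gamma]$. For a loop, put $h_e=1$. Let
\[
\psi_e=(\phi_e,h_e)\in\R^{d+1}\setminus0 .
\]
Reversing an edge changes $\psi_e$ to $-\psi_e$. We need three properties.
\begin{enumerate}
\item[(H1)] At every point of $X[\Gamma]$, every piece has an edge of nonzero height.
\item[(H2)] On a collision face, the heights in a piece with all its vertices in $A$ depend only on the screen. The heights in any other piece are independent of the screen and vanish on $E_A$. On a face at infinity, the heights of the edges meeting $A$ depend only on the screen.
\item[(H3)] On the principal face of an arc $a$, the vectors $\psi_e$ for $\Gamma$ agree with those for $\Gamma/a$. Two edges of $\Gamma/a$ with the same endpoints have the same $\psi_e$ up to sign.
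\end{enumerate}
Property (H1) holds because a shape is nonconstant, so $|x_v-x_s|^2$ is nonconstant on the connected graph $C$. Property (H2) follows from the description of shapes in Section \ref{Compact}. For (H3), note that contracting an arc preserves the pieces and their first segment vertices. Moreover, a chord directed away from its first vertex has height $1$, as does the loop it may become.

\subsection{Generic planes}

\begin{proof}[Proof of Proposition \ref{Even}]
Replace $\P$ by the connected manifold of $N$-tuples $\Lambda$ of $2$-planes through the origin in $\R^{d+1}$, and define solutions by $\psi_e\in\Lambda_{\lambda(e)}$. Each condition again has codimension $d-1$, so the transversality statements of Section \ref{Lines} still hold. Count solutions modulo $2$ on the diagrams with $N$ edges, with coefficients $c_\Gamma$.

If $\ell$ is generic, then the tuple $\Lambda_j=\ell_j\oplus\R$ is generic and has the same solutions as $\ell$. Its count is therefore $T$ modulo $2$. If instead all the planes lie in $\R^d\oplus0$, there are no solutions, by (H1). By compactness the same is true of a nearby generic tuple. Join these two generic tuples by a generic path. It suffices to show that the total number of ends is even. As before, we need only consider the faces of the fiber.

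\emph{Non-principal faces.} We go through the cases of Lemma \ref{Faces}, using (H2). In Cases 1 and 2, a vertex that is moved belongs to no piece contained in $A$, apart from loops. So the heights do not change, and the two edges exchanged in Case 2 have height $0$. These cases therefore apply as they stand, and so does Case 4. Case 3 requires at least two edges, so there $d\geq5$. The vectors $\psi_e$ with $e\in E_A$ depend only on $\tau$ and the screen, and \eqref{Hidden} excludes ends when $|A|\geq4$. When $|A|=3$, there are two chords with $\psi_e=\pm(\tau,1)$, and exchanging their labels pairs off the ends.

\emph{The principal face of an edge $e$.} A free endpoint of $e$ has at least three neighbors, so the piece containing $e$ is not contained in $A$. By (H2), $\psi_e=(\phi_e,0)$, and the other vectors are independent of the screen. The antipodal map of $S_e$ pairs off the ends.

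\emph{The principal face of an arc $a$.} By (H3), the ends are the solutions for $\Gamma'=\Gamma/a$, and their number depends only on the isomorphism class of $\Gamma'$. If $\Gamma'$ has a multiple edge, exchanging two labels pairs them off. Otherwise $\operatorname{Aut}(\Gamma')$ acts freely on them, since an automorphism fixing every edge fixes every vertex. If some automorphism reverses orientation, this group has even order, so the number of ends is even. In the remaining case, $\Gamma'$ is a basis element of $\LD$ with $N$ edges. It arises in $\delta\gamma$ only by contracting arcs of diagrams with $N$ edges. Since $\delta\gamma=0$, the sum of the $c_\Gamma$ over all pairs $(\Gamma,a)$ giving $\Gamma'$ is even.
\end{proof}

\section{The main result}\label{Results}

We first use the count to detect the cocycles of defect zero. We then prove Theorem \ref{Main}, and close with an example and a comment on classical links.

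\subsection{Nontriviality in defect zero}
In defect zero, free vertices are trivalent, segment vertices meet exactly one edge, and there are $2n$ vertices in all. A \emph{chord diagram} is such a diagram with no free vertices.

\begin{proposition}\label{Nontrivial}
Let $\gamma\neq0$ be a cocycle of defect zero. Then $c_D\neq0$ for some chord diagram $D$, and there is a cycle $z$ with $\langle I(\gamma),z\rangle=\pm c_D$.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. Choose a diagram $D$ in $\gamma$ with the fewest free vertices. If it has any, then some edge $e$ joins a free vertex to a segment vertex. The diagram $D/e$ has exactly one segment vertex meeting two edges, so it determines the pair $(D,e)$. It has no multiple edge, and its automorphisms are those of $D$, with the same effect on orientations. Hence $D/e\neq0$ in $\LD$. Its only other sources are arc contractions of diagrams with fewer free vertices than $D$, and these do not occur in $\gamma$. This contradicts $\delta\gamma=0$. So $D$ is a chord diagram.

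Choose a long immersion whose only singularities are double points $P_1,\dots,P_n$ in the pattern $D$. Arrange that the two branches near each $P_j$ are $P_j+a\e_1$ and $P_j+b\e_2$, where $a,b$ are translated parameters. Let $U$ be the span of $\e_3,\dots,\e_d$, and choose a line $\ell_0\subset U$ parallel to none of the vectors $P_i-P_j$, $i\neq j$. For small $\eps>0$, let $\beta\colon\R\to[0,\eps]$ be a smooth function supported in $(-\eps,\eps)$ and equal to $\eps$ near $0$. Given a unit vector $\zeta\in U$, replace the branches by
\[
P_j+a\e_1+\beta(a)\,\zeta_3\e_3\qquad\text{and}\qquad P_j+b\e_2-\beta(b)\,(\zeta-\zeta_3\e_3).
\]
These are disjoint. Doing this independently at each $P_j$ gives a family of links parametrized by $(S^{d-3})^n$. Let $z$ be its fundamental cycle, and take generic lines close to $\ell_0$.

Consider the solutions for which one of the $2n$ intervals $|a|\leq\eps$, $|b|\leq\eps$ contains no segment vertex. Take the first such interval, and change the sign of the corresponding $\zeta_3$ or $\zeta_4$, according as it lies on the first or second branch. This reverses the orientation of the family and moves no vertex. So these solutions cancel.

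In any other solution, each interval contains exactly one of the $2n$ vertices, so the diagram is a chord diagram. For small $\eps$, the choice of $\ell_0$ forces every chord to join the two branches at a single $P_j$. Hence the diagram is $D$. The direction of such a chord is near $U$ only when $(a,b)$ is near $0$, and there it is the direction of $a\e_1-b\e_2+\eps\zeta$. This formula embeds the connected manifold $S^{d-3}\times(\text{small square})$ as a neighborhood of $S^{d-3}$ in $S^{d-1}$. Thus each labeling gives exactly $2^n$ solutions, and all of them have the same sign. We conclude that
\[
T=\pm c_D\,w(n)\,2^n\frac{N!}{(N-n)!}=\pm N!\,2^Nc_D ,
\]
and Proposition \ref{Count} finishes the proof.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume $\gamma\neq0$. By Propositions \ref{Count} and \ref{Even}, $rI(\gamma)$ takes integer values on all cycles. The map $H^p(\L;\Z)\to\operatorname{Hom}(H_p(\L),\Z)$ is onto, and $H^p(\L;\R)=\operatorname{Hom}(H_p(\L),\R)$. Hence $r[I(\gamma)]$ has a lift $J\in H^p(\L;\Z)$.

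Taking the union over the diagrams in $\gamma$, let
\[
X_\gamma=\coprod_\Gamma X[\Gamma]\times(S^{d-1})^{N-|E(\Gamma)|}.
\]
By \eqref{Dim}, its fiber $F_\gamma$ has dimension $N(d-1)-p$. The configurations whose segment vertices all have parameter greater than $1$ do not depend on the link. A small closed ball $B\subset F_\gamma$ of such configurations therefore gives a trivial subbundle $\L\times B$ in the interior of $X_\gamma$. Let $\mu$ be the positive generator of the top cohomology of $(B,\partial B)$, and let $\xi_\gamma$ be the extension by zero of $J\times\mu$. The pushforward commutes with extension by zero, so $\pi^!\xi_\gamma=J$.

In each degree, the configuration space integral classes form a finite-dimensional vector space, because $d>3$. The classes $r[I(\gamma)]$ span it, since real cocycles are real combinations of integer-valued ones. They generate a discrete subgroup, since they have integer periods. This proves (a).

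For (b), there are no coboundaries in defect zero. So the cohomology in order $n$ is the free abelian group of cocycles. Use one value of $N$ for all of them, choose lifts $J$ on a basis, and extend linearly. The resulting homomorphism is injective by Proposition \ref{Nontrivial}. Different orders land in different degrees, which completes the proof.
\end{proof}

\subsection{An example and the classical case}

\begin{example}
For long knots, the order-two cocycle is $\gamma=\mathrm{X}-\mathrm{Y}$, where $\mathrm{X}$ has two crossed chords and $\mathrm{Y}$ is the tripod, suitably oriented. With $N=3$, Proposition \ref{Count} reads
\[
48\,\langle I(\gamma),z\rangle=2\,\#_\ell(\mathrm{X})-\#_\ell(\mathrm{Y}).
\]
For $d\geq5$, Proposition \ref{Even} says that the number of tripods with legs parallel to three generic lines is even.
\end{example}

For $d=3$, the right-hand side of \eqref{Hidden} vanishes, so ends on those faces can no longer be excluded. These are the anomalous faces, which require the correction terms of \cite{BT,Poi}. We make no claim in that case.

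\begin{thebibliography}{99}

\bibitem{AS} S.~Axelrod and I.~M. Singer, \emph{Chern--Simons perturbation theory II}, J. Differential Geom. \textbf{39} (1994), 173--213.

\bibitem{BT} R.~Bott and C.~Taubes, \emph{On the self-linking of knots}, J. Math. Phys. \textbf{35} (1994), 5247--5287.

\bibitem{CCRL} A.~S. Cattaneo, P.~Cotta-Ramusino, and R.~Longoni, \emph{Configuration spaces and Vassiliev classes in any dimension}, Algebr. Geom. Topol. \textbf{2} (2002), 949--1000.

\bibitem{Chen} X.~Chen, \emph{Kontsevich's characteristic classes as topological invariants of configuration space bundles}, Algebr. Geom. Topol. \textbf{26} (2026), 349--395.

\bibitem{Kon} M.~Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II, Progr. Math. 120, Birkh\"auser, 1994, 97--121.

\bibitem{Koy} R.~Koytcheff, \emph{Bott--Taubes--Vassiliev cohomology classes by cut-and-paste topology}, arXiv:1512.06654.

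\bibitem{KMV} R.~Koytcheff, B.~A. Munson, and I.~Voli\'c, \emph{Configuration space integrals and the cohomology of the space of homotopy string links}, J. Knot Theory Ramifications \textbf{22} (2013), 1350061.

\bibitem{KT} G.~Kuperberg and D.~P. Thurston, \emph{Perturbative 3-manifold invariants by cut-and-paste topology}, arXiv:math/9912167.

\bibitem{Les} C.~Lescop, \emph{Invariants of links and 3-manifolds from graph configurations}, arXiv:2001.09929.

\bibitem{Poi} S.~Poirier, \emph{The configuration space integral for links in $\R^3$}, Algebr. Geom. Topol. \textbf{2} (2002), 1001--1050.

\bibitem{Thu} D.~P. Thurston, \emph{Integral expressions for the Vassiliev knot invariants}, arXiv:math/9901110.

\end{thebibliography}

\end{document}
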